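\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smooth polytopes with prescribed Ehrhart coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge3$ the $n-2$ middle Ehrhart coefficients of a smooth lattice polytope can be prescribed exactly, subject only to the Ehrhart polynomial being integer-valued. We also determine the Ehrhart polynomials of smooth polytopes up to rescaling the variable. Finally, we answer a question of Castillo, Liu, Nill and Paffenholz: a smooth reflexive polytope never has $n-2$ negative Ehrhart coefficients, but it can have $n-o(n)$.
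\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^n$ be an $n$-dimensional \emph{lattice polytope}, that is, a polytope with vertices in $\ZZ^n$. It is \emph{smooth} if at every vertex the primitive edge directions are a basis of $\ZZ^n$. Such polytopes describe the polarized nonsingular projective toric varieties \cite{CLS}. By Ehrhart's theorem,
\[
i(P,t):=|tP\cap\ZZ^n|=1+c_1(P)t+\dots+c_n(P)t^n
\]
is a polynomial in $t\in\ZZ_{\ge0}$; see \cite{BR}. Two restrictions on it are classical. It is \emph{integer-valued}, meaning that it maps $\ZZ$ to $\ZZ$, and the coefficients $c_n$ and $c_{n-1}$ are positive, as they measure the volumes of $P$ and of its boundary. We call $c_1,\dots,c_{n-2}$ the \emph{middle coefficients}.

Hibi, Higashitani, Tsuchiya and Yoshida \cite{HHTY} found lattice polytopes all of whose middle coefficients are negative, and asked which patterns of positive and negative signs are possible. Liu, Tao and Xin \cite{LTX} recently proved that all of them are, using products of simplices which are not smooth. For smooth polytopes, Bruns \cite{Bruns} asked whether the coefficients are always positive. Castillo, Liu, Nill and Paffenholz \cite[Theorem~1.2]{CLNP} showed that, on the contrary, all middle coefficients of a smooth polytope can be negative in each dimension $n\ge3$. Liu, Tang, Tao and Zhang \cite{LTTZ} then found the least number of facets needed for one negative coefficient. These results are about signs, and they suggest a more precise problem.

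\begin{question}\label{ques}
Which values can the Ehrhart coefficients of a smooth lattice polytope take?
\end{question}

Our main result says that, on a large scale, the two classical restrictions are the only ones. Put $\Omega_n:=\RR^{n-2}\times\RR_{>0}^2$.

\begin{theorem}\label{main}
Let $n\ge3$ and let $K\subset\Omega_n$ be compact. There is a number $\lambda_0$ with the following property. If $G(t)=1+g_1t+\dots+g_nt^n$ is integer-valued and
\[
(g_1/\lambda,\ g_2/\lambda^2,\ \dots,\ g_n/\lambda^n)\in K\qquad\text{for some real }\lambda\ge\lambda_0,
\]
then $G$ is the Ehrhart polynomial of a smooth $n$-dimensional lattice polytope.
\end{theorem}

For the middle coefficients this settles Question~\ref{ques} completely.

\begin{corollary}\label{cor:middle}
For $n\ge3$ and $g_1,\dots,g_{n-2}\in\QQ$, the following are equivalent.
\begin{enumerate}
\item They are the middle coefficients of an $n$-dimensional lattice polytope.
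\item They are the middle coefficients of smooth $n$-dimensional lattice polytopes of arbitrarily large volume.
\item They are the coefficients of $t,\dots,t^{n-2}$ in an integer-valued polynomial of degree at most $n$.
\end{enumerate}
In particular, every vector in $\ZZ^{n-2}$, and hence every sign pattern in $\{-,0,+\}^{n-2}$, is realized by smooth polytopes.
\end{corollary}

The vector $(-1,\dots,-1)$ recovers the theorem of \cite{CLNP}, and the vectors in $\{\pm1\}^{n-2}$ recover that of \cite{LTX}. Our proof uses neither theorem. We also obtain a description of entire Ehrhart polynomials up to scaling.

\begin{corollary}\label{cor:scale}
Let $F\in\QQ[t]$ have degree $n\ge3$ and $F(0)=1$. Then $F(\lambda t)$ is the Ehrhart polynomial of a smooth polytope for some $\lambda\in\ZZ_{>0}$ if and only if the two highest coefficients of $F$ are positive. Moreover, every sufficiently large integer dilate of an $n$-dimensional lattice polytope has the same Ehrhart polynomial as a smooth polytope.
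\end{corollary}

Theorem~\ref{main} is proved in two steps. In Section~\ref{sec:chisel} we reduce it to finding a family of Minkowski sums along which the $n$ coefficients vary independently. Here we cut off vertices as in \cite{Bruns,CLNP}, and choose the depths of the cuts by Kamke's theorem on simultaneous sums of powers. In Section~\ref{sec:boxes} we construct the required families. We do not compute $\lambda_0$, and we make no claim about polynomials outside the range of the theorem.

The polytopes obtained in this way are not meant to be \emph{reflexive}, which would require all facets to lie at lattice distance one from an interior lattice point. A smooth reflexive $9$-polytope with one negative coefficient is given in \cite[Example~1.5]{CLNP}, and \cite[Question~1.6]{CLNP} asks whether a smooth reflexive $n$-polytope can have $n-2$ of them. In Section~\ref{sec:reflexive} we show that this never happens, although it does asymptotically.

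\begin{theorem}\label{reflexive}
Let $\nu(n)$ be the largest number of negative Ehrhart coefficients of a smooth reflexive $n$-dimensional polytope. Then
\begin{enumerate}
\item $\nu(n)\le\max(n-4,0)$ for all $n\ge3$;
\item $n-\nu(n)\to\infty$ as $n\to\infty$;
\item $\nu(n)/n\to1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

We leave the following open.

\begin{question}
What is the order of growth of $n-\nu(n)$?
\end{question}

\section{Chiseling Minkowski sums}\label{sec:chisel}

\subsection{Preliminaries}

Let $\calI_n$ be the set of integer-valued polynomials of degree at most $n$ with constant term $1$. The \emph{lattice length} of an edge is the number of its lattice points minus one. We use four known facts.

\smallskip
\noindent\textbf{(F1) Polynomiality} \cite{Bernstein,McMullen}. For lattice polytopes $Q_1,\dots,Q_r\subset\RR^n$, the number of lattice points in $a_1Q_1+\dots+a_rQ_r$ is a polynomial of degree at most $n$ in $a\in\ZZ_{\ge0}^r$.

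Write $c_k(a)$ for its homogeneous part of degree $k$, which we may evaluate at any $a\in\RR^r$. For $a\in\ZZ_{\ge0}^r$ this is the $k$th Ehrhart coefficient of $\sum a_iQ_i$. An integer-valued polynomial of degree at most $n$ is an integer combination of products of binomial coefficients, so $n!$ times it has integer coefficients. Hence, for integer vectors $a,a'$ and $q\in\ZZ_{>0}$,
\begin{equation}\label{eq:cong}
a\equiv a'\pmod{n!\,q}\quad\Longrightarrow\quad c_k(a)-c_k(a')\in q\ZZ\ \text{ for all }k.
\end{equation}

\smallskip
\noindent\textbf{(F2) Resolution.} Given finitely many lattice polytopes in $\RR^n$, $n\ge2$, there is a smooth $n$-polytope $S$, with as many vertices as we wish, whose normal fan refines all their normal fans.

Indeed, take the normal fan of their Minkowski sum with a cube. It becomes unimodular after finitely many star subdivisions, which preserve projectivity \cite[Theorem~11.1.9]{CLS}. Further star subdivisions of maximal cones increase the number of vertices. If $Q$ is a nonnegative integer Minkowski combination of the given polytopes and $\eta\in\ZZ_{>0}$, then $Q+\eta S$ has the same normal fan as $S$. So it is smooth, and all its edges have lattice length at least $\eta$.

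\smallskip
\noindent\textbf{(F3) Chiseling} \cite[Section~2.2]{CLNP}. Let $v$ be a vertex of a smooth $n$-polytope $P$, $n\ge2$, with primitive edge directions $u_1,\dots,u_n$. To \emph{chisel $v$ at distance $b$} is to cut it off by the hyperplane through the points $v+bu_i$; for $b=0$ we do nothing. Suppose that all edges of $P$ have lattice length greater than $2\max_j b_j$, where $b_1,\dots,b_N\in\ZZ_{\ge0}$. Then chiseling $N$ distinct vertices at these distances gives a smooth polytope with Ehrhart polynomial
\[
i(P,t)-\sum_{j=1}^N\binom{b_jt+n-1}{n}.
\]
Define $\sigma_k$ by $\binom{t+n-1}{n}=\sum_{k=1}^n\sigma_kt^k$. All $\sigma_k$ are positive rational numbers, and chiseling lowers $c_k$ by $\sigma_k\sum_jb_j^k$.

\smallskip
\noindent\textbf{(F4) Kamke's key theorem} (\cite{Kamke}; it is restated in \cite[Section~2]{Hu}). For $n\ge2$ there are positive integers $N,A$ and real numbers $\kappa>0$ and $0<\alpha_k<\alpha_k'$ $(2\le k\le n)$ with the following property. Put
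\[
\calK:=\{z\in\RR^n: z_1>0,\ \ \alpha_kz_1^k<z_k<\alpha_k'z_1^k\ \text{ for }2\le k\le n\}.
\]
For every $Z\in\calK\cap A\ZZ^n$ with $Z_1>\kappa$, there are $b_1,\dots,b_N\in\ZZ_{\ge0}$ with $\sum_jb_j^k=Z_k$ for $k=1,\dots,n$.

Note that $\calK$ is open, nonempty, and invariant under $(z_k)\mapsto(\lambda^kz_k)$ for $\lambda>0$.

\subsection{Ehrhart polynomials modulo an integer}

We first check that there are no hidden congruences.

\begin{lemma}\label{lem:residue}
Let $n,q\ge1$ and $G\in\calI_n$. There is an $n$-dimensional lattice polytope $R$ with $i(R,t)\equiv G(t)\pmod q$ for all $t\in\ZZ_{\ge0}$.
\end{lemma}

\begin{proof}
For $n=1$ take a segment of suitable length. Let $n\ge2$, and put $H(t):=\binom{nt+n-1}{n}$. Then $H(0)=0$ and $H(-1)=(-1)^n$. So there is $e\in\ZZ$ such that $G':=G+eH\in\calI_n$ vanishes at $-1$. Consequently $F(t):=G'(t)-G'(t-1)$ belongs to $\calI_{n-1}$. By induction $F$ is congruent modulo $q$ to the Ehrhart polynomial of an $(n-1)$-polytope $R'$. The pyramid $R''$ of height one over $R'$ satisfies
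\[
i(R'',t)=\sum_{s=0}^ti(R',s)\equiv\sum_{s=0}^tF(s)=G'(t)\pmod q.
\]
Choose $e'\ge0$ congruent to $e$ modulo $q$. Apply (F2) to $R''$ to get $S$ with at least $e'$ vertices, and let $\eta>2n$ be a multiple of $n!\,q$. By \eqref{eq:cong}, the Ehrhart polynomial of the smooth polytope $R''+\eta S$ is still congruent to $G'$. Chisel $e'$ of its vertices at distance $n$. This subtracts $e'H$ and gives $R$.
\end{proof}

\subsection{From real parameters to smooth polytopes}

\begin{definition}
A vector $\gamma\in\RR^n$ is \emph{flexible} if there are lattice polytopes $Q_1,\dots,Q_r\subset\RR^n$ and a point $a^*\in\RR_{>0}^r$ at which the polynomial map $(c_1,\dots,c_n)\colon\RR^r\to\RR^n$ of (F1) takes the value $\gamma$ and has Jacobian of rank $n$.
\end{definition}

\begin{proposition}\label{prop:transfer}
Let $n\ge2$ and let $\gamma\in\RR^n$ be flexible. There are a neighborhood $U$ of $\gamma$ and a number $\lambda_0$ such that every $G=1+\sum g_kt^k\in\calI_n$ with $(g_k/\lambda^k)_k\in U$ for some $\lambda\ge\lambda_0$ is the Ehrhart polynomial of a smooth $n$-polytope.
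\end{proposition}

\begin{proof}
We begin with choices that do not depend on $G$. Take $N,A,\kappa,\calK$ from (F4), and $q\in\ZZ_{>0}$ with $q/\sigma_k\in A\ZZ$ for all $k$. Since $n!\,\calI_n\subset\ZZ[t]$, the set $\calI_n$ meets only finitely many cosets of $q\ZZ[t]$. By Lemma~\ref{lem:residue} with modulus $n!\,q$, there are lattice polytopes $R_1,\dots,R_p$ whose Ehrhart polynomials represent all these cosets. Let $Q_1,\dots,Q_r$ and $a^*$ be as in the definition. Apply (F2) to all the $Q_i$ and $R_j$ to get $S$ with at least $N$ vertices. Let $c_k(a,\eta,\rho)$ be the polynomials that (F1) attaches to
\[
\sum_ia_iQ_i+\eta S+\sum_j\rho_jR_j.
\]
Choose $\eta>0$ and $\zeta\in\calK$ close to $0$ with $2\zeta_1<\eta$. By the implicit function theorem at $(a^*,0,0)$, there is $a\in\RR^r_{>0}$ with
\[
c_k(a,\eta,0)=\gamma_k+\sigma_k\zeta_k\qquad(1\le k\le n).
\]
Let $U$ be so small that, for $\gamma'\in U$, the vectors $\bigl(\zeta_k+(\gamma_k-\gamma_k')/\sigma_k\bigr)_k$ stay in a compact subset of the open set $\calK':=\{z\in\calK:2z_1<\eta\}$.

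Now let $G$ and $\lambda$ be given, with $\gamma':=(g_k/\lambda^k)_k\in U$. Pick $j$ with $i(R_j,t)-G\in q\ZZ[t]$. Round each entry of $\lambda(a,\eta)$ up to a multiple of $n!\,q$, call the result $(a',\eta')$, and set
\[
P:=\sum_ia_i'Q_i+\eta'S+R_j,\qquad Z_k:=\frac{c_k(P)-g_k}{\sigma_k}.
\]
By \eqref{eq:cong} we have $c_k(P)-c_k(R_j)\in q\ZZ$, so $Z_k\in A\ZZ$. By homogeneity,
\[
Z_k/\lambda^k=\zeta_k+(\gamma_k-\gamma_k')/\sigma_k+O(1/\lambda),
\]
uniformly in $G$. Thus, for $\lambda$ beyond a bound independent of $G$, the vector $(Z_k/\lambda^k)_k$ lies in $\calK'$ and $Z_1>\kappa$. In particular $Z\in\calK$ and $2Z_1<\lambda\eta\le\eta'$.

By (F4), there are $b_1,\dots,b_N\in\ZZ_{\ge0}$ with power sums $Z_1,\dots,Z_n$. None of them exceeds $Z_1$. The polytope $P$ is smooth, has at least $N$ vertices, and has edges of lattice length at least $\eta'>2Z_1$. Chiseling $N$ of its vertices at the distances $b_1,\dots,b_N$ yields a smooth polytope with coefficients $c_k(P)-\sigma_kZ_k=g_k$.
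\end{proof}

\section{Families of boxes over a segment}\label{sec:boxes}

Throughout this section $n\ge3$ and $m:=n-2$. Our goal is the following.

\begin{proposition}\label{prop:flexible}
Every $\gamma\in\Omega_n$ is flexible.
\end{proposition}

We use polytopes that project onto a segment and have boxes as fibers. Cayley sums of boxes, whose side lengths vary linearly, appear in \cite{Ferroni,LTTZ}. We let the side lengths vary piecewise linearly, and use the break points as parameters. The first aim is a polytope whose volume dominates all other coefficients. The Eulerian simplices of \cite{LTX} have this property, but we also need to control the other coefficients near such a polytope.

\subsection{Preliminaries}

Let $0<\eps<1/m$, and consider parameters $x=(\ell_0,\dots,\ell_m,\delta,s)\in\RR^{n+1}$ with all $\ell_j>0$. Put $L:=\sum\ell_j$, and divide $[0,L]$ into consecutive intervals $I_0,\dots,I_m$ of lengths $\ell_0,\dots,\ell_m$. Define continuous functions $r_0,\dots,r_m$ on $[0,L]$, where $r_i$ is affine of slope $\rho_{ij}$ on $I_j$, as follows:
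\[
\begin{array}{llll}
r_0(0)=\delta, & \rho_{00}=1, & \rho_{0j}=m\eps\ \ (j\ge1);\\[2pt]
r_i(0)=s, & \rho_{ij}=\eps\ \ (j\le i), & \rho_{ij}=-\eps\ \ (j>i), & \text{for }1\le i\le m-1;\\[2pt]
r_m(L)=0, & \rho_{m0}=\eps, & \rho_{mj}=-1\ \ (j\ge1).
\end{array}
\]
These functions are concave. They are nonnegative when $x$ lies in the open cone
\[
\calC:=\{x:\ \ell_0,\dots,\ell_m>0,\quad s>\eps L,\quad \ell_1+\dots+\ell_m>\eps\ell_0,\quad\delta>0\}.
\]
For $f=\prod_{i\in J}r_i$ with $J\subseteq\{0,\dots,m\}$, put
\begin{equation}\label{eq:D}
D_k(f):=\sum_{j=0}^m\int_{I_j}\frac{f^{(k+1)}(u)}{(k+1)!}\,du
=\sum_{j=0}^m\int_{I_j}[z^{k+1}]\prod_{i\in J}\bigl(r_i(u)+\rho_{ij}z\bigr)\,du .
\end{equation}
This is a polynomial in $x$ and $\eps$, homogeneous of degree $|J|-k$ in $x$. If the $\ell_j$ and $t$ are positive integers, the Euler--Maclaurin formula on each interval $tI_j$ shows that $t^{|J|}\sum_{u=0}^{Lt}f(u/t)$ equals
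\begin{equation}\label{eq:EM}
E_f(t):=t^{|J|+1}\int_0^Lf+t^{|J|}\,\frac{f(0)+f(L)}2+\sum_{\substack{1\le k<|J|\\k\text{ odd}}}B_{k+1}D_k(f)\,t^{|J|-k}.
\end{equation}
Here $B_2,B_4,\dots$ are the Bernoulli numbers, none of which is zero. The two products that matter are
\[
V:=r_1\cdots r_m\qquad\text{and}\qquad W:=r_0r_1\cdots r_m .
\]
The Bernoulli terms of $E_W$ have degrees $n-2,n-4,\dots$, and those of $E_V$ have degrees $n-3,n-5,\dots$. So each middle degree occurs exactly once.

\subsection{Making the Bernoulli terms vanish}

\begin{lemma}\label{lem:zero}
There are a rational $\eps\in(0,1/m)$ and a point $x_0$ with $\delta=0$ and $s=1$, satisfying all inequalities of $\calC$ other than $\delta>0$, at which the $m$ polynomials
\[
D_k(W)\quad(k\text{ odd},\ 1\le k\le m),\qquad D_k(V)\quad(k\text{ odd},\ 1\le k\le m-1)
\]
vanish and have Jacobian of rank $m$ with respect to $\ell_0,\dots,\ell_m$.
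\end{lemma}

\begin{proof}
Set $\delta=0$ and $s=1$, and write $a:=\ell_0$ and $b:=\ell_1+\dots+\ell_m$. On each interval exactly one slope is not a multiple of $\eps$: that of $r_0$ on $I_0$, and that of $r_m$ on $I_1,\dots,I_m$. By \eqref{eq:D}, $\eps^{-k}D_k(W)$ and $\eps^{-k}D_k(V)$ are therefore polynomials in $\ell$ and $\eps$. We evaluate them at $\eps=0$. Only terms that use the exceptional slope survive. Moreover, at $\eps=0$ we have $r_1=\dots=r_{m-1}=1$ everywhere, $r_m=b$ on $I_0$, and $r_0=a$ outside $I_0$. With
\[
p(z):=\sum_{j=1}^m\ell_j(1+z)^{m-j}(1-z)^{j-1}=\sum_{k=0}^{m-1}\beta_kz^k,
\]
we obtain
\begin{align*}
\eps^{-k}D_k(V)\big|_{\eps=0}&=-\beta_k,\\
\eps^{-k}D_k(W)\big|_{\eps=0}&=[z^k]\Bigl(a(b+z)(1+z)^{m-1}-(a+mz)\,p(z)\Bigr).
\end{align*}
Take $a=1$ and $\ell_1=\dots=\ell_m=1/m$. Then $b=1$, and
\[
p(z)=\frac{(1+z)^m-(1-z)^m}{2mz},\qquad
(1+z)^m-(1+mz)p(z)=\frac{(1+z)^m+(1-z)^m}{2}-p(z).
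\]
Both polynomials are even, so all $m$ expressions vanish at this point.

The polynomials $(1+z)^{m-j}(1-z)^{j-1}$ are linearly independent. Hence $a,\beta_0,\dots,\beta_{m-1}$ are linear coordinates on the space of all $\ell$, and $\beta_0=b$. Fix $\beta_0=1$ and put $\beta_m=0$. The expressions become
\[
-\beta_k\quad(k\text{ odd},\ k\le m-1),\qquad a\binom mk-a\beta_k-m\beta_{k-1}\quad(k\text{ odd},\ k\le m).
\]
The first group has differentials $-d\beta_k$ with $k$ odd. Modulo these, the differentials of the second group at our point are $m\,da$ for $k=1$, and $\binom mk\,da-m\,d\beta_{k-1}$ for $k\ge3$. So the Jacobian with respect to $a,\beta_1,\dots,\beta_{m-1}$ is invertible. By the implicit function theorem, for every small $\eps>0$ there is a nearby zero with invertible Jacobian. It satisfies the required inequalities when $\eps$ is small enough.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flexible}}

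Fix $\eps$ and $x_0$ as in Lemma~\ref{lem:zero}. For a positive integer $M$ with $M\eps\in\ZZ$, put
\[
h_0:=M^{n-1}r_0,\qquad h_i:=M^nr_i\quad(1\le i\le m).
\]
For $x\in\calC$ define the convex polytope
\[
P_M(x):=\{(u,y_0,\dots,y_m)\in\RR^n:\ 0\le u\le L,\ \ 0\le y_i\le h_i(u)\text{ for all }i\}.
\]
It is the convex hull of the boxes lying over the endpoints of the $I_j$. The $h_i$ have integer slopes, so for $x\in\calC\cap\ZZ^{n+1}$ it is a lattice polytope. Counting lattice points fiber by fiber gives
\begin{align}
M^{-nm}\,i(P_M(x),t)&=\sum_{u=0}^{Lt}\bigl(M^{n-1}t\,r_0(u/t)+1\bigr)\prod_{i=1}^m\bigl(t\,r_i(u/t)+M^{-n}\bigr)\notag\\
&=M^{n-1}E_W(t)+E_V(t)+O(1/M).\label{eq:expand}
\end{align}
The error term is a linear combination of the other polynomials $E_f$, with coefficients at most $1/M$. In particular, the $j$th Ehrhart coefficient of $P_M(x)$ is given by a homogeneous polynomial $c_j^M(x)$ of degree $j$. Write $c^M:=(c^M_1,\dots,c^M_n)$.

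\smallskip
\noindent\emph{Step 1: if $c^M$ has Jacobian of rank $n$ at $x\in\calC$, then $c^M(x)$ is flexible.}
Write $\xi^+:=\max(\xi,0)$. Since the $h_i$ are concave and nonnegative, the maximum of $\theta u+\sum\xi_iy_i$ on $P_M(x)$ is
\[
\sum_i\xi_i^+h_i(0)+\sum_j\ell_j\Bigl(\theta+\sum_i\xi_i^+\,h_i'|_{I_j}\Bigr)^+ .
\]
This is linear in $x$. Thus $P_M$ takes positive linear combinations in $\calC$ to Minkowski combinations. Choose linearly independent integer points $x^{(1)},\dots,x^{(n+1)}\in\calC$ of which $x$ is a positive combination. The map of (F1) for the polytopes $P_M(x^{(i)})$ is $a\mapsto c^M(\sum a_ix^{(i)})$, because these two polynomial maps agree on $\ZZ_{>0}^{n+1}$. The claim follows.

\smallskip
\noindent\emph{Step 2: the limit $M\to\infty$.}
Put $w:=nm+n-1=n^2-n-1$. Let $w_j:=nm$ for $j\in\{n-3,n-5,\dots\}$, and $w_j:=w$ for all other $j$. By \eqref{eq:EM} and \eqref{eq:expand}, the polynomial maps $\Psi^M:=(M^{-w_j}c_j^M)_j$ converge coefficientwise to the map $\Psi$ with components
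\begin{gather*}
\Psi_n=\int_0^LW,\qquad \Psi_{n-1}=\tfrac12\,\delta\,V(0),\\
\Psi_{n-1-k}=B_{k+1}D_k(W),\qquad\Psi_{n-2-k}=B_{k+1}D_k(V)\qquad(k\text{ odd}).
\end{gather*}
More precisely, for the component of index $n-1$ we have
\begin{equation}\label{eq:delta}
\Psi^M_{n-1}=\tfrac12\,\delta\,V(0)+O(M^{1-n}).
\end{equation}
By Lemma~\ref{lem:zero}, $\Psi(x_0)=(0,\dots,0,v)$ with $v>0$. Also $V(0)>0$ at $x_0$.

The Jacobian of $\Psi$ at $x_0$ has rank $n$. Indeed, the derivatives with respect to the $\ell_j$ have rank $m$ in the first $m$ components, and they vanish in component $n-1$ because $\delta=0$. The derivative with respect to $\delta$ is nonzero in component $n-1$. Finally, by homogeneity, the derivative in the direction $x_0$ is $(0,\dots,0,nv)$.

\smallskip
\noindent\emph{Step 3: hitting a given $\gamma\in\Omega_n$.}
Define $\lambda=\lambda(M)>0$ by $\gamma_n\lambda^n=vM^w$. Thus $\lambda$ is a constant multiple of $M^{n-1-1/n}$. Put $y_j^M:=M^{-w_j}\gamma_j\lambda^j$. Then
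\[
y_n^M=v,\qquad y_{n-1}^M=\frac{\gamma_{n-1}v}{\gamma_n\lambda},\qquad y^M_j=O\bigl(M^{(n-1)m-nm}\bigr)\quad(j\le m).
\]
Hence $y^M\to\Psi(x_0)$. Apply the implicit function theorem, regarding the coefficients of the polynomial map and the target as parameters. For large $M$ it gives points $x_M\to x_0$ with $\Psi^M(x_M)=y^M$, at which the Jacobian of $\Psi^M$ has rank $n$.

Since $\gamma_{n-1}>0$, the number $y^M_{n-1}$ is a positive constant times $M^{1-n+1/n}$. It dominates the error in \eqref{eq:delta}, so $\delta>0$ at $x_M$ for large $M$. The other inequalities of $\calC$ hold at $x_0$, and therefore $x_M\in\calC$. By homogeneity, $c^M(x_M/\lambda)=\gamma$, and the Jacobian of $c^M$ has rank $n$ at $x_M/\lambda$. Step~1 shows that $\gamma$ is flexible.\qed

\subsection{Proof of Theorem~\ref{main} and its corollaries}

By Propositions~\ref{prop:flexible} and~\ref{prop:transfer}, every point of $K$ has a neighborhood $U$ and a bound $\lambda_0$ for which the conclusion holds. Finitely many of these neighborhoods cover $K$. The largest of their bounds proves Theorem~\ref{main}.

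In Corollary~\ref{cor:middle}, the implications (2)$\Rightarrow$(1)$\Rightarrow$(3) are clear. Let $G$ be as in (3). Its constant term is an integer, so we may change it to $1$. For $\lambda\in\ZZ_{>0}$, the polynomial
\[
G(t)+\lambda^{n-1}t^{n-1}+\lambda^nt^n
\]
lies in $\calI_n$, and its rescaled coefficient vector tends to $(0,\dots,0,1,1)$ as $\lambda\to\infty$. Theorem~\ref{main}, applied to a compact neighborhood of this point, gives (2).

In Corollary~\ref{cor:scale}, positivity is clearly necessary. For the converse, let $K$ consist of the coefficient vector of $F$, and let $\lambda$ be a large multiple of all denominators. If $F$ is the Ehrhart polynomial of a lattice polytope, then $F(\lambda t)$ is integer-valued for every integer $\lambda$, which gives the last assertion.\qed

\subsection{Examples}

For $n=3$, Lemma~\ref{lem:zero} concerns the single polynomial $D_1(W)=\eps(\ell_0-\ell_1)$. For $n=4$, with $\delta=0$ and $s=1$, it concerns
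\begin{align*}
D_1(V)&=\eps(\eps\ell_0-\ell_1+\ell_2),\\
D_1(W)&=\eps\bigl(\ell_0(1+2\ell_2)-2\ell_1-2\ell_2\bigr)+O(\eps^2),
\end{align*}
which have a common zero near $\ell=(1,\frac12,\frac12)$.

The proof of Corollary~\ref{cor:middle} shows that, for fixed $n\ge3$ and all large integers $\lambda$, both
\[
\lambda^nt^n+\lambda^{n-1}t^{n-1}+1\qquad\text{and}\qquad\lambda^nt^n+\lambda^{n-1}t^{n-1}-t^{n-2}-\dots-t+1
\]
are Ehrhart polynomials of smooth polytopes.

\section{Smooth reflexive polytopes}\label{sec:reflexive}

\subsection{Proof of the first two parts of Theorem~\ref{reflexive}}

Part (1) follows quickly from standard formulas \cite[Chapter~13]{CLS}. Let $P$ be smooth and reflexive of dimension $n\ge3$. Let $X$ be its toric Fano manifold, with Chern classes $\mathsf c_1,\mathsf c_2,\dots$. The Hirzebruch--Riemann--Roch theorem gives
\[
i(P,t)=\chi(X,-tK_X)=\int_Xe^{t\mathsf c_1}\Bigl(1+\frac{\mathsf c_1}2+\frac{\mathsf c_1^2+\mathsf c_2}{12}+\frac{\mathsf c_1\mathsf c_2}{24}+\cdots\Bigr).
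\]
Therefore
\[
c_{n-2}(P)=\frac{\mathsf c_1^n+\mathsf c_1^{n-2}\mathsf c_2}{12\,(n-2)!},\qquad c_{n-3}(P)=\frac{\mathsf c_1^{n-2}\mathsf c_2}{24\,(n-3)!}.
\]
The class $\mathsf c_1$ is ample, and $\mathsf c_2$ is the sum of the classes of the torus-invariant subvarieties of codimension two. So both coefficients are positive, and only $c_1,\dots,c_{n-4}$ can be negative.

Part (2) is a consequence of the next bound, which does not need smoothness.

\begin{proposition}
If the Ehrhart polynomial of a reflexive $n$-polytope has exactly $p$ positive coefficients, then $n\le2(8p)^{2p-1}$.
\end{proposition}

\begin{proof}
Write the polynomial as $E(t)=\sum c_it^i$, and put $A:=8p$. For $s=0,\dots,2p$, let $j(s)$ be the largest index maximizing $c_j(A^s)^j$. This sequence is nondecreasing and takes at most $p$ values. So there is an $s$ with $j(s-1)=j(s)=j(s+1)=:j$. Put $R:=A^s\le A^{2p-1}$.

For $r\in\{R/A,RA\}$ we have $E(r)>0$, and hence $\sum_i|c_i|r^i\le2p\,c_jr^j$. Using $r=R/A$ for the terms with $i<j$, and $r=RA$ for those with $i>j$, we get
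\[
\sum_{i\ne j}|c_i|R^i\le\frac{4p}{A}\,c_jR^j=\frac12c_jR^j .
\]
Thus $E(R)\le3|E(-R)|=3E(R-1)$, where the equality is Ehrhart reciprocity for reflexive polytopes \cite[Chapter~4]{BR}.

On the other hand, by Stanley's nonnegativity theorem \cite[Theorem~3.12]{BR}, $E(t)$ is a nonnegative combination of the polynomials $\binom{t+n-i}{n}$ with $0\le i\le n$. For each of them, the value at $R$ is at least $1+n/R$ times the value at $R-1$. Hence $1+n/R\le3$.
\end{proof}

\subsection{Proof of the third part of Theorem~\ref{reflexive}}

Consider
\[
T_d:=\{(u,y)\in\RR\times\RR^d:\ -1\le u\le1,\ \ y_1,\dots,y_d\ge-1,\ \ y_1+\dots+y_d\le1+du\}.
\]
Its fiber over $u$ is a unimodular simplex dilated by $d+1+du\ge1$. At each vertex, the outer facet normals are one of $\pm(1,0,\dots,0)$ together with $d$ of the remaining $d+1$ normals, and they form a lattice basis. So $T_d$ is smooth and reflexive. Similar polytopes are used in \cite[Section~5]{LTTZ} to produce one negative coefficient. We study the values of the Ehrhart polynomial instead.

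\begin{lemma}\label{lem:negative}
Let $t>0$ be real with $2t\notin\ZZ$. Then $i(T_d,t)<0$ for all sufficiently large $d\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Put $\alpha_i:=(t+i)/d$, and let $e_k$ be the $k$th elementary symmetric function of $\alpha_1,\dots,\alpha_d$. For integers $t\ge0$,
\[
i(T_d,t)=\sum_{j=0}^{2t}\binom{t+dj+d}{d}=\frac{d^d}{d!}\sum_{k=0}^de_k\sum_{j=0}^{2t}j^{d-k}.
\]
Let $B_N(x)$ be the Bernoulli polynomials, and put $b_N(x):=(2\pi)^NB_N(x)/(2\cdot N!)$. Expressing the power sums by Bernoulli polynomials gives the polynomial identity
\[
\frac{(2\pi)^{d+1}}{2d^d}\,i(T_d,t)=\sum_{k=0}^d\frac{(2\pi)^k}{k!}\,\frac{e_k}{\binom dk}\,\bigl(b_{d+1-k}(2t+1)-b_{d+1-k}(0)\bigr).
\]
For fixed real $x$ we have $b_N(x)+\cos(2\pi x-N\pi/2)\to0$ as $N\to\infty$. On $[0,1]$ this follows from the Fourier series of $B_N$, and it extends to all $x$ by $B_N(x+1)-B_N(x)=Nx^{N-1}$. In particular $b_N(x)$ is bounded in $N$.

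Now fix a real $t>0$. The $\alpha_i$ lie in $[0,t+1]$ and their mean tends to $1/2$. Hence $0\le e_k/\binom dk\le(t+1)^k$, and $e_k/\binom dk\to2^{-k}$ for each fixed $k$. By dominated convergence, along $d\equiv3\pmod4$ the right-hand side tends to
\[
\sum_{k\ge0}\frac{\pi^k}{k!}\bigl(\cos(k\pi/2)-\cos(4\pi t+k\pi/2)\bigr)=\cos(4\pi t)-1<0.\qedhere
\]
\end{proof}

As in \cite{CLNP}, we spread the negativity over many coefficients by taking a product with a cube. Put $\varphi(\theta):=\theta/(2-2\theta)$, and
\[
O_d:=\{\theta\in(0,1):i(T_d,\varphi(\theta))<0\}.
\]
This is a finite union of open intervals. By Lemma~\ref{lem:negative} and dominated convergence, its measure tends to $1$ along $d\equiv3\pmod4$. Given $\eta>0$, fix $d$ and a finite union of closed intervals $J\subset O_d$ of measure greater than $1-\eta$.

Write $F(t):=i(T_d,t)=\sum f_kt^k$. The polytope $T_d\times[-1,1]^N$ is smooth and reflexive, with Ehrhart polynomial $F(t)(2t+1)^N$. As $N\to\infty$, we have, uniformly for $j/N\in J$,
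\[
\frac{[t^j]\,F(t)(2t+1)^N}{2^j\binom Nj}=\sum_{k=0}^{d+1}f_k\,2^{-k}\,\frac{\binom N{j-k}}{\binom Nj}=F\bigl(\varphi(j/N)\bigr)+o(1).
\]
(This is the estimate familiar from P\'olya's theorem on positive polynomials.) Since $F\circ\varphi$ has a negative maximum on $J$, all these coefficients are negative for large $N$. Hence $\nu(N+d+1)\ge(1-\eta)N$ for all large $N$. As $\eta$ was arbitrary, $\nu(n)/n\to1$.\qed

\end{document}
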